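\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\RRR{\mathbb{R}}
\def\R{\mathcal{R}}
\def\F{\mathcal{F}}
\def\B{\mathbf{B}_0}
\def\m{\mathrm{m}}
\def\dd{\mathrm{d}}
\def\ind{\mathbf{1}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}\newtheorem*{key}{Key words}
\theoremstyle{definition}\newtheorem*{ams}{A.M.S. Classification}
\theoremstyle{remark}\newtheorem{Rque}{Remark}
\theoremstyle{remark}\newtheorem{ex}{Example}

\begin{document}
\title{Storage of files on a hardware:\\ a short proof of the evolution of a typical data block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bansaye's description of the data block containing $0$ in his continuous-time version of Knuth's parking problem. The intervals which this block absorbs on its left can be recognized from the files they receive, without looking outside them. A cycle lemma gives their intensity, and placing them side by side gives their Poisson law. The measure of file sizes is only assumed to have a finite first moment.
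\end{abstract}
\begin{key}Parking problem. Data storage. Cycle lemma. Poisson point process. L\'evy process.\end{key}
\begin{ams}60D05, 60G55, 60G51.\end{ams}

\section{Introduction}

This note gives a new proof of the main results of Bansaye \cite{B2}, and assumes no knowledge of that paper. The model comes from \cite{B1} and is a continuous relative of Knuth's parking problem (see \cite{CL,BM} for parking on a circle). The hardware is the real line. A file $(t_i,x_i,l_i)$ arrives at time $t_i$ at location $x_i$, and fills the first $l_i$ units of free space which it meets while moving to the right. The set $\eta$ of all files is a Poisson point process (PPP) on $\RRR_+\times\RRR\times(0,\infty)$ with intensity $\dd t\,\dd x\,\nu(\dd l)$. We write $\bar\nu(z)=\nu((z,\infty))$ and suppose that $\m:=\int l\,\nu(\dd l)\in(0,\infty)$. The measure $\nu$ may be infinite. The object of study is the block of data $\B(t)=[g(t),d(t))$ containing $0$, before the saturation time $1/\m$.

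Bansaye's description has three parts. The jumps of $g$ form a PPP, whose times break $[0,1/\m]$ by uniform stick breaking \cite[Theorem 2]{B2}. They still form a PPP when marked by the remaining data, that is, by the amount pushed through the block \cite[Theorem 3]{B2}. Finally $(g,d)$ is a pure jump Markov process with explicit dynamics \cite[Proposition 2 and Theorem 4]{B2}. These are Theorems \ref{left}, \ref{rem} and \ref{block} below.

The proof in \cite{B2}, which is the only one we know, starts from the law of the covering at a fixed time, obtained in \cite{B1} from regenerative sets and Wiener--Hopf identities. It finds the law of $g$ from Millar's decomposition, a Spitzer-type formula and the theory of additive processes. It then adds the remaining data by estimating, from below and from above, the probability of a jump in a short time interval.

We replace these steps by one count. The intervals absorbed at the jumps of $g$ are characterized by two inequalities which involve only the files falling in them. We call such intervals \emph{faces}. When an interval is wrapped into a circle and overflows, exactly one of its rotations is a face, and this gives the intensity $\Lambda$ of faces. Adjacent faces use disjoint sets of files. So the probability that the history of $g$ up to time $t$ consists of $n$ given faces is $(1-\m t)\Lambda^{\otimes n}$, which is the Poisson formula (Section 3). The count treats times, jumps and remaining data together, and yields a closed form for their joint intensity. The rate used in \cite{B2} is then read from the first jump (Section 4), and the right extremity is a first passage time (Section 5).

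The method is borrowed from the theory of concave majorants. Cutting a path into faces and rotating each of them goes back to Spitzer \cite{Sp} and Brunk \cite{Br}. The resulting Poisson descriptions are due to Abramson and Pitman \cite{AP} for random walks and to Pitman and Uribe Bravo \cite{PU} for L\'evy processes. Here the time at which an interval overflows plays the part of the slope. Two ideas are kept from \cite{B2}: a comparison of total masses rules out other kinds of jumps, and the right extremity is found by storing first the files which fall on its right. Lemmas \ref{cons}, \ref{reg} and \ref{split} are versions of classical facts (see \cite{Ta,Be,Mi}), which we prove.

\section{Preliminaries}

All times belong to $[0,1/\m)$, except for the arrival times of files. Almost surely, distinct files have distinct arrival times and distinct nonzero locations. Let $Y^{(t)}_0=0$ and
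$$Y^{(t)}_b-Y^{(t)}_a=\sum_{t_i\le t,\ a<x_i\le b}l_i-(b-a)\quad(a<b),\qquad I^{(t)}_x=\inf_{y\le x}Y^{(t)}_y .$$
This is a L\'evy process in $x$, and $Y^{(t)}_x/x\to-(1-\m t)<0$ as $|x|\to\infty$. As in \cite{B1,B2}, the free space and the extremities of $\B(t)$ are
$$\R(t)=\{x:Y^{(t)}_x=I^{(t)}_x\},\quad g(t)=\sup\R(t)\cap(-\infty,0],\quad d(t)=\inf\R(t)\cap(0,\infty),$$
and $l(t)=d(t)-g(t)$. The excess of data in $[a,b)$ and the amount of data which crosses $x$ from the left are
$$X_t(a,b)=Y^{(t)}_{b-}-Y^{(t)}_{a-},\qquad W_t(x)=\sup_{a\le x}X_t(a,x)=Y^{(t)}_{x-}-I^{(t)}_x .$$
Both increase with $t$. We write $X_{t-}$ when only the files with $t_i<t$ are counted.

Call $x$ a \emph{cut} at time $t$ if $W_t(x)=0$. This depends only on the files strictly to the left of $x$. The set $K_t$ of cuts is closed, and $\R(t)$ is $K_t$ minus the locations of the files arrived by time $t$. The lower semicontinuous function $a\mapsto Y^{(t)}_{a-}$ has a last minimizer $\gamma_t(x)$ on $(-\infty,x]$. It is the last cut in $(-\infty,x]$, and $W_t(x)=X_t(\gamma_t(x),x)$. For $a\le x$,
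\begin{equation}\label{last}
a=\gamma_t(x)\iff a\in K_t\ \text{ and }\ X_t(a,c)>0\ \text{ for all }c\in(a,x].
\end{equation}

Besides the law of large numbers used above, we need four textbook facts.
\begin{itemize}
\item Mecke's formula \cite[Theorem 4.1]{LP}: for $F\ge0$, the mean of $\sum_{p\in\eta}F(p,\eta)$ is the integral of $\E F(p,\eta\cup\{p\})$ against the intensity of $\eta$. We also use that an independently marked PPP is a PPP.
\item The strong Markov property in space: the files beyond a stopping time $\sigma$, seen from $\sigma$, are independent of those up to $\sigma$ and have the law of the files in $(0,\infty)$.
\item The process $\tau^{(t)}_z=\inf\{x\ge0:X_t(0,x)<-z\}$, $z\ge0$, is a subordinator whose Laplace exponent is the inverse of $\lambda\mapsto\lambda-t\int(1-e^{-\lambda l})\nu(\dd l)$ \cite[Theorem VII.1]{Be}. In particular $\E\tau^{(t)}_z=z/(1-\m t)$. This is the subordinator in terms of which \cite{B2} states its results.
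\item Lebesgue's theorem: a monotone pure jump function has derivative $0$ almost everywhere. Thus $Y^{(t)}$ has derivative $-1$ almost everywhere.
\end{itemize}
Let $\eta_a$ denote the files strictly to the left of $a$, whatever their arrival times, translated by $-a$. If $f(a)\ge0$ depends only on $a$ and on the files in $[a,\infty)$, and $h\geq 0$, then Mecke's formula gives
\begin{equation}\label{renew}
\E\sum_i f(x_i)\,h(\eta_{x_i})=\E\Big[\sum_i f(x_i)\Big]\,\E h(\eta_0).
\end{equation}

The first lemma expresses the conservation of data.

\begin{Lem}\label{cons}
(i) For $a<b$, $\ |K_t\cap[a,b]|=I^{(t)}_a-I^{(t)}_b=W_t(b)-W_t(a)-X_t(a,b)$.

(ii) $\P(0\in K_t)=1-\m t$.

(iii) If $\varphi\ge0$ vanishes on $(-\infty,0)$, then $\int_0^\infty\E\varphi(-Y^{(t)}_y)\,\dd y=(1-\m t)^{-1}\int\varphi$.
\end{Lem}
\begin{proof}
We omit $t$. The function $I$ is $1$-Lipschitz, and locally constant outside $K$. At almost every point of $K$, the function $Y-I\ge0$ vanishes and is differentiable, so $I'=Y'=-1$. This proves (i). By stationarity, $\P(0\in K)=\E(I_0-I_b)/b$. Letting $b\to\infty$ gives (ii) by bounded convergence.

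By (i), $I$ maps Lebesgue measure on $K\cap(-\infty,0]$ to Lebesgue measure on $[I_0,\infty)$, and $I_0\le0$. Moreover $I_{-y}=-X(-y,0)$ when $-y\in K$. Hence
$$\int\varphi=\int_0^\infty\ind_{\{-y\in K\}}\,\varphi(-X(-y,0))\,\dd y .$$
The two factors are independent, so (iii) follows by taking expectations.
\end{proof}

The second lemma is immediate when $\nu$ is finite.

\begin{Lem}\label{reg}
(i) Almost surely, for all $t$ and $a<b$: if $X_t(a,c)\ge0$ for every $c\in(a,b]$, then $a$ is the location of a file arrived by time $t$.

(ii) Fix $t$ and $x$. Almost surely, $\gamma_t(x)$ is $x$ or the location of a file, and it is a limit from the left of points of $\R(t)$.
\end{Lem}
\begin{proof}
(i) By monotonicity we may fix rational $t$ and $b$. The L\'evy process $Z_y=X_t(b-y,b)+y/2$ has derivative $-1/2$ at $0$ a.s., by Lebesgue's theorem and stationarity. So it is negative just after $0$. By the strong Markov property, it can then enter $(0,\infty)$ only by jumping to a positive value. Iterating, its strict record times form a renewal sequence of jump times. The hypothesis makes $b-a$ a strict record time, so there is a file at $a$.

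(ii) The first claim follows from (i) and (\ref{last}). The cuts which are not limits from the left of $\R(t)$ form a countable set: each is the location of a file or a point of $\R(t)$ isolated on the left. By stationarity, this set a.s.\ misses the given point $x$. By (\ref{renew}), it a.s.\ misses the locations of files.
\end{proof}

\section{Evolution of the left extremity}

Define a measure $\Lambda$ on $[0,1/\m)\times(0,\infty)^2$ by
\begin{equation}\label{Lambda}
\int F\,\dd\Lambda=\int_0^{1/\m}\dd t\int_0^\infty\dd y\int\nu(\dd l)\;\E\Big[F\big(t,y,Y^{(t)}_y+l\big);\ -l<Y^{(t)}_y\le0\Big].
\end{equation}
Its two marginals of interest are
\begin{equation}\label{marg}
\Lambda(\dd t\,\dd y)=\dd t\,\dd y\int_0^\infty\P(-Y^{(t)}_y\in\dd l)\,\bar\nu(l),\qquad
\Lambda(\dd t\,\dd z)=\frac{\dd t\,\bar\nu(z)\,\dd z}{1-\m t}.
\end{equation}
The first is Fubini's theorem and the second is Lemma \ref{cons}(iii). Since $\int\bar\nu=\m$, the time marginal is $\m\,\dd t/(1-\m t)$.

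\begin{Thm}\label{left}
There are times $0=T_0<T_1<T_2<\cdots$ increasing to $1/\m$ and positive variables $G_i$ such that, almost surely, for all $t$,
$$g(t)=\gamma_t(0)=-\sum_{i\ge1:\ T_i\le t}G_i .$$
Let $R_i=W_{T_i}(g(T_i-))$ be the remaining data at time $T_i$. Then $\{(T_i,G_i,R_i):i\ge1\}$ is a PPP with intensity $\Lambda$. In particular:

(i) $g$ is an additive process, and $\{(T_i,G_i)\}$ is a PPP whose intensity is the first measure in (\ref{marg});

(ii) given $T_0,\dots,T_{i-1}$, the time $T_i$ is uniform on $[T_{i-1},1/\m]$;

(iii) the $R_i$ are iid with density $\bar\nu/\m$, and are independent of $(T_i)_{i\ge1}$.
\end{Thm}

By (ii), the ranked sequence of the $\m(T_i-T_{i-1})$ has the Poisson--Dirichlet law with parameters $(0,1)$.

\begin{ex}
If $\nu=\delta_1$, the event in (\ref{Lambda}) says that $\lfloor y\rfloor$ files have fallen in $(0,y]$. So $\Lambda(\dd t\,\dd y)=e^{-ty}(ty)^{\lfloor y\rfloor}/\lfloor y\rfloor!\ \dd t\,\dd y$, and $R_i=1+\lfloor G_i\rfloor-G_i$.
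\end{ex}

Say that $[a,b)$ is a \emph{face} with time $t$ if $a$ is the location of a file and
\begin{align}
X_t(a,c)&>0\quad\text{for all }c\in(a,b],\tag{F1}\\
X_{t-}(c,b)&\le0\quad\text{for all }c\in[a,b).\tag{F2}
\end{align}
In words, the files falling in $[a,b)$ do not overflow before time $t$, and at time $t$ they cover the interval and overflow. Then $X_{t-}(a,b)\le0<X_t(a,b)$. So $t$ is unique, and a file arrives in $[a,b)$ at that time. The \emph{mark} of the face is $(t,\,b-a,\,X_t(a,b))$. All this depends only on the files in $[a,b)$.

\begin{Lem}\label{cycle}
The mean measure of the marks of the faces $[a,0)$, $a<0$, is $\Lambda$.
\end{Lem}
\begin{proof}
Fix $y>0$ and repeat the files of $[0,y)$ with period $y$. Call one of these files a \emph{trigger} if its arrival time $t<1/\m$ satisfies $X_{t-}(0,y)\le0<X_t(0,y)$. There is at most one trigger per period. If there is none, no interval $[a,a+y)$ is a face of the periodic configuration.

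Suppose that there is a trigger $(t,x,l)$. We claim that $[a,a+y)$ is a face for exactly one $a\in(x-y,x]$. A full period has excess at most $0$ at time $t-$. So (F2) says that $a+y$, or equivalently $a$, is a cut of the periodic configuration at time $t-$. Given (F2), condition (F1) is automatic for $c>x$, because
$$X_t(a,c)=X_t(a,a+y)-X_{t-}(c,a+y)>0 .$$
For $c\le x$ it reads $X_{t-}(a,c)>0$. As in (\ref{last}), the two conditions therefore say that $a$ is the last minimizer on $(-\infty,x]$ of the lower semicontinuous function $u\mapsto-X_{t-}(u,x)$. This function is at least as large at $u-y$ as at $u$, so its last minimizer exists and lies in $(x-y,x]$. It is the location of a file: either $a=x$, or Lemma \ref{reg}(i) applies. This proves the claim. The mark of this face is $(t,y,X_t(0,y))$.

Now let $F\ge0$. Add a file $(s,0,l)$ to $\eta$, take the expectation of $F(\text{mark})\ind_{\{[0,y)\text{ is a face}\}}$, and integrate against $\dd s\,\nu(\dd l)$. Call the result $\phi(y)$. By Mecke's formula on the line, the integral of $F$ against the mean measure of the lemma is $\int_0^\infty\phi(y)\,\dd y$. By Mecke's formula on the circle $\RRR/y\mathbb Z$ and invariance under rotation, $y\,\phi(y)$ is the mean sum of $F(\text{mark})$ over the periodic faces $[a,a+y)$ with $a\in[0,y)$. By the claim, this is a sum over the triggers in $[0,y)$. Mecke's formula for the trigger gives
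$$y\,\phi(y)=y\int_0^{1/\m}\dd t\int\nu(\dd l)\,\E\Big[F\big(t,y,Y^{(t)}_y+l\big);\ Y^{(t)}_y\le0<Y^{(t)}_y+l\Big].$$
Divide by $y$ and integrate to obtain (\ref{Lambda}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{left}]
Fix $t$. A \emph{chain} is a sequence $0=a_0>a_1>\dots>a_n$, with $n\ge0$, such that the intervals $[a_k,a_{k-1})$ are faces with times $s_1<\dots<s_n\le t$, and $a_n\in K_t$. Put $s_0=0$ and $s_{n+1}=\infty$.

Suppose that a chain exists, and let $s\le t$ lie in $[s_k,s_{k+1})$. Adding the inequalities (F1) of the first $k$ faces gives $X_s(a_k,c)>0$ for all $c\in(a_k,0]$. Adding the inequalities (F2) of the other faces, and using $a_n\in K_t$, gives $a_k\in K_s$. By (\ref{last}),
\begin{equation}\label{path}
\gamma_s(0)=a_k\qquad\text{for } s\in[s_k,s_{k+1})\cap[0,t].
\end{equation}
Hence there is at most one chain. Moreover $W_{s_k}(a_{k-1})=X_{s_k}(a_k,a_{k-1})$. So the marks of the faces record the times, sizes and remaining data of the jumps of $s\mapsto\gamma_s(0)$.

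Apply (\ref{renew}) at $a_1,\dots,a_n$ in turn, with Lemma \ref{cycle} for each face and Lemma \ref{cons}(ii) for the final cut. The probability that there is a chain of $n$ faces, with marks in $\dd e_1,\dots,\dd e_n$, is
\begin{equation}\label{product}
(1-\m t)\,\ind_{\{s_1<\dots<s_n\le t\}}\,\Lambda(\dd e_1)\cdots\Lambda(\dd e_n),
\end{equation}
where $s_k$ is the first coordinate of $e_k$. The time marginal of $\Lambda$ is diffuse and gives mass $\lambda=-\log(1-\m t)$ to $[0,t]$. So the total mass of (\ref{product}), summed over $n$, is $e^{-\lambda}\sum_n\lambda^n/n!=1$. Thus a chain exists almost surely, and (\ref{product}) is exactly the law of a PPP with intensity $\Lambda$ restricted to times at most $t$.

Let $t$ increase to $1/\m$. By (\ref{path}), $s\mapsto\gamma_s(0)$ is a right-continuous step function, and its marked jumps form a PPP with intensity $\Lambda$. It equals $g$. Indeed $g(t)\le\gamma_t(0)$ for every $t$, and $\gamma_t(0)=\gamma_s(0)$ for some rational $s>t$. By Lemma \ref{reg}(ii), this point is a limit from the left of points of $\R(s)\subset\R(t)$.

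Statements (i) and (iii) follow from (\ref{marg}). The probability of no jump in $(s,t]$ is $(1-\m t)/(1-\m s)$, which gives (ii) and $T_i\uparrow1/\m$.
\end{proof}

\section{The rate of the remaining data}

In \cite{B2} the intensity is written in terms of the free space on the left of the block. For $x>0$, let
$$L^{(t)}_x=\big|\R(t)\cap[g(t)-x,g(t)]\big|,\qquad\Gamma^{(t)}_x=\inf\{y>x:g(t)-y\in\R(t)\},$$
and define a measure on $(0,\infty)^2$ by
$$\rho^{(t)}(\dd y\,\dd z)=\int_0^\infty\dd x\int\nu(\dd l)\,\P\big(\Gamma^{(t)}_x\in\dd y,\ l-L^{(t)}_x\in\dd z\big).$$

\begin{Thm}\label{rem}
The intensity $\Lambda$ of the PPP $\{(T_i,G_i,R_i):i\ge1\}$ equals $\dd t\,\rho^{(t)}(\dd y\,\dd z)$.
\end{Thm}

We first split the configuration at $g(t)$.

\begin{Lem}\label{split}
For fixed $t$, the configuration $\eta_{g(t)}$ is independent of the pair formed by $g(t)$ and the files in $[g(t),\infty)$.
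\end{Lem}
\begin{proof}
The point $g(t)$ is $0$ or the location of a file. By (\ref{last}), the event $\{g(t)=a\}$ is the intersection of a condition on the files in $[a,0)$ and the condition $\{a\in K_t\}$ on $\eta_a$. Let $f\ge0$ be a function of the pair, and let $h\ge0$. Using independence for $a=0$ and (\ref{renew}) for $a<0$, we get $\E[f\,h(\eta_{g(t)})]=c(f)\,\E[h(\eta_0);0\in K_t]$, where $c(f)$ does not depend on $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rem}]
By Theorem \ref{left}, the first point $(T_1,G_1,R_1)$ has law $(1-\m t)\Lambda(\dd t\,\dd y\,\dd z)$. We compute this law again, by applying Mecke's formula to the file which arrives at time $T_1$.

Add a file $(t,-x,l)$ to $\eta$. It is that file if and only if $0$ belongs to $K_t$ before the addition and not after. If $0\in K_t$, then Lemma \ref{cons}(i) gives, before the addition,
$$\sup_{a\le-x}X_t(a,0)=W_t(-x)+X_t(-x,0)=-L^{(t)}_x .$$
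This supremum is attained last at $\gamma_t(-x)$, which is a.s.\ $-\Gamma^{(t)}_x$ by Lemma \ref{reg}(ii). The new file raises it by $l$. So the cut at $0$ disappears if and only if $l>L^{(t)}_x$, and then $(G_1,R_1)=(\Gamma^{(t)}_x,\,l-L^{(t)}_x)$. The law of the first point is therefore
$$\dd t\int_0^\infty\dd x\int\nu(\dd l)\,\P\big(g(t)=0,\ \Gamma^{(t)}_x\in\dd y,\ l-L^{(t)}_x\in\dd z\big).$$
Since $(\Gamma^{(t)}_x,L^{(t)}_x)$ is a function of $\eta_{g(t)}$, Lemmas \ref{split} and \ref{cons}(ii) turn this into $(1-\m t)\,\dd t\,\rho^{(t)}(\dd y\,\dd z)$.
\end{proof}

\section{Evolution of the whole block}

Let $D_i=d(T_i)-d(T_i-)$. We separate the jumps at the times $T_i$ from the others:
$$C^1(t)=\sum_{i\ge1:\ T_i\le t}(-G_i,D_i),\qquad C^2(t)=\Big(0,\sum_{s\le t,\ s\notin\{T_i\}}\big(d(s)-d(s-)\big)\Big).$$

\begin{Thm}\label{block}
The process $(g(t),d(t))_{t<1/\m}$ is a pure jump Markov process, equal to $C^1+C^2$. The set $\{(T_i,G_i,D_i):i\ge1\}$ is a PPP with intensity
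$$\dd t\int_{z>0}\rho^{(t)}(\dd y\,\dd z)\,\P(\tau^{(t)}_z\in\dd x).$$
Moreover, for $0\le t\le t+s<1/\m$:

(i) $C^1(t+s)-C^1(t)$ is independent of $(g(u),d(u))_{u\le t}$.

(ii) Given $l(t)=l$, the increment $C^2(t+s)-C^2(t)$ is independent of $(g(u),d(u))_{u\le t}$. Given also that no $T_i$ lies in $(t,t+s]$, it has the law of $(0,\tau^{(t+s)}_{S_{sl}})$, where $S$ is a driftless subordinator with L\'evy measure $\nu$, independent of $\tau^{(t+s)}$.
\end{Thm}

The independence statements extend to $t+s=1/\m$ by monotone limits. The proof rests on the following description of $d$.

\begin{Lem}\label{right}
Almost surely, for all $t$,
$$d(t)=\inf\{x\ge0:X_t(g(t),x)<0\}\qquad\text{and}\qquad X_t(g(t),d(t))=0 .$$
The function $d$ is right-continuous and is the sum of its jumps.
\end{Lem}
\begin{proof}
We have $X_t(g(t),x)=Y^{(t)}_{x-}-I^{(t)}_0$. So the infimum, which we call $d'$, is the point where $I^{(t)}$ starts to go below $I^{(t)}_0$. By Lemma \ref{cons}(i), $\R(t)$ meets every interval $(d',d'+\varepsilon)$. A cut $a\in(0,d')$ satisfies $X_t(a,c)\ge0$ for $c\in(a,d']$, so it is not in $\R(t)$, by Lemma \ref{reg}(i). Hence $d(t)=d'$. This point is a cut at which $I^{(t)}$ equals $I^{(t)}_0$, which gives the second identity. For each $x\ge0$, the function $t\mapsto X_t(g(t),x)=W_t(0)+X_t(0,x)$ is nondecreasing and right-continuous. Therefore so is $d$.

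It remains to check that the range of $d$ is Lebesgue-null, since $[0,d(t)]$ is covered by this range and the gaps due to the jumps. Fix $x>0$. If $d(t)=x$, then $x\in K_t$ and $\R(t)\cap(0,x)=\varnothing$. By Theorem \ref{left} translated to $x$, the set $\{s:x\in K_s\}$ is a.s.\ open on the right. So there is a rational $s>t$ with $x\in K_s$ and $\R(s)\cap(0,x)=\varnothing$. By Lemma \ref{reg}(ii) this has probability zero. Fubini's theorem concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
Theorem \ref{left} and Lemma \ref{right} give $(g,d)=C^1+C^2$. Now fix $t$.

\medskip
STEP 1: \emph{Three independent sources of data.} Let $\F_t$ be generated by $g(t)$, $d(t)$ and the files arrived in $\B(t)$ by time $t$. It contains the past of $(g,d)$, because $g(t)$ is a cut at all earlier times. Consider
\begin{itemize}
\item $\xi^-=\eta_{g(t)}$;
\item $\xi^0$, the files arriving in $\B(t)$ after time $t$, translated by $-g(t)$;
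\item $\xi^+$, all the files to the right of $d(t)$, translated by $-d(t)$.
\end{itemize}
Almost surely no file is located at $d(t)$. By Lemmas \ref{split} and \ref{right}, $\xi^-$ is independent of $(\F_t,\xi^0,\xi^+)$. By Lemma \ref{right}, $d(t)$ is a stopping time in space. So $\xi^+$ is independent of $(\F_t,\xi^-,\xi^0)$, and has the law of the files in $(0,\infty)$. Finally, given $\F_t$, the configuration $\xi^0$ is a PPP on $(t,\infty)\times[0,l(t))\times(0,\infty)$ with the original intensity. Thus the law of $(\xi^-,\xi^0,\xi^+)$ given $\F_t$ depends only on $l(t)$.

\medskip
STEP 2: \emph{The Markov property and (ii).} Let $u\ge t$. The variables $g(u)-g(t)$ and $V(u):=X_u(g(u),g(t))$ are functions of $\xi^-$, as are the points $(T_i,G_i,R_i)$ with $T_i>t$. Let $M(u)$ be the total size of the files of $\xi^0$ arrived by time $u$, and put $Q=V+M$. Since $X_t(g(t),d(t))=0$, we have $X_u(g(u),d(t))=Q(u)$. Lemma \ref{right} gives
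\begin{equation}\label{incr}
d(u)-d(t)=\tilde\tau^{(u)}_{Q(u)},
\end{equation}
where $\tilde\tau$ is built from $\xi^+$ as $\tau$ is built from $\eta$. So the increments of $(g,d)$ after time $t$ are functions of $(\xi^-,\xi^0,\xi^+)$. Step 1 then gives the Markov property and the first claim of (ii).

The event that no $T_i$ lies in $(t,t+s]$ depends only on $\xi^-$. On this event $V(t+s)=0$, and the increment of $C^2$ is $(0,\tilde\tau^{(t+s)}_{M(t+s)})$. Given $l(t)=l$, the variable $M(t+s)$ has the law of $S_{sl}$. This completes (ii).

\medskip
STEP 3: \emph{The jumps $D_i$.} Condition on $(\F_t,\xi^-,\xi^0)$. Then $Q$ and the times $T_i>t$ are deterministic, while $\xi^+$ keeps its law. The only file arriving at time $T_i$ lies in the $i$th face, so $Q(T_i)=Q(T_i-)+R_i$. Put $\sigma_i=\tilde\tau^{(T_i)}_{Q(T_i-)}$. For $u<T_i$, the variable (\ref{incr}) is at most $\sigma_i$. Its mean $Q(u)/(1-\m u)$ tends to the mean of $\sigma_i$ as $u\uparrow T_i$. Hence $d(T_i-)-d(t)=\sigma_i$ a.s., and
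$$D_i=\tilde\tau^{(T_i)}_{Q(T_i-)+R_i}-\tilde\tau^{(T_i)}_{Q(T_i-)} .$$
Now $\sigma_i$ is a stopping time for $\xi^+$, at which the earlier $D_j$ are known. By the strong Markov property, the $D_i$ with $T_i>t$ are conditionally independent, with the laws of $\tau^{(T_i)}_{R_i}$.

For $t=0$, this is an independent marking of the PPP of Theorem \ref{rem}, which gives the announced intensity. For general $t$, the conditional law of $\{(T_i,G_i,D_i):T_i>t\}$ depends only on $\xi^-$, which is independent of $\F_t$. This proves (i).
\end{proof}

\begin{Rque}
Let $\theta_y=\inf\{t:Y^{(t)}_y>0\}$ be the time at which $(0,y]$ has received more data than it can hold. The proof of Lemma \ref{cycle} shows that, for $t<1/\m$ and $z>0$,
$$\Lambda(\dd t\,\dd y\,\dd z)=\frac{\dd y}{y}\,\P\big(\theta_y\in\dd t,\ Y^{(\theta_y)}_y\in\dd z\big).$$
This is the counterpart of the intensity of the faces of a convex minorant in \cite[Corollary 3]{PU}.
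\end{Rque}

\end{document}
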